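\documentclass[12pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\sh}{\mathrm{sh}}

\begin{document}
\title{The spectra induced by every ergodic system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the unitary operators that every ergodic system induces. They are
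the direct sums of a countable Lebesgue spectrum and the Koopman operator of a
zero entropy loosely Bernoulli system. If only systems of zero entropy are
required to induce the operator, no further maximal spectral type appears.
\end{abstract}

\maketitle

\section{Introduction}

By a system $(T,X,\mu)$ we mean an invertible measure preserving transformation
of a non-atomic standard probability space. When $\mu(A)>0$, the first return
map to $A$ is written $T_A$. It preserves the normalized restriction $\mu_A$ of
$\mu$. We write $U_T$ for the Koopman operator on $L^2_0(X,\mu)$ and $\sigma_T$
for its maximal spectral type, a measure on $\T=\R/\Z$. We say that $T$
\emph{induces} a unitary operator $V$ if $U_{T_A}\simeq V$ for some $A$. The
operator with Lebesgue spectrum of countably infinite multiplicity is denoted
by $\cL$.

Inducing can create eigenvalues (Conze \cite{Co}, Hansel \cite{Ha}) and it can
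create mixing (Friedman and Ornstein \cite{FO}). De la Rue \cite{R1} obtained,
from any ergodic system, an induced map of Lebesgue maximal spectral type.
Abdedou, Fayad and Thouvenot \cite{AFT} then proved that every ergodic system
induces $\cL$. There are also obstructions: de la Rue \cite{R2} found a measure
that is not a spectral measure of any map induced by a rotation. See
\cite[Section 9]{KL} for a survey. To our knowledge, $\cL$ is so far the only
operator known to be induced by every ergodic system. Here we find all such
operators.

Two ergodic systems are Kakutani equivalent if they have isomorphic induced
maps. An ergodic system is \emph{standard}, or loosely Bernoulli of zero
entropy, if it is Kakutani equivalent to the dyadic odometer. Ergodic systems
with discrete spectrum, ergodic systems of finite rank and time-one maps of
horocycle flows are standard \cite{Ka,ORW,Ra}.

\begin{Main}\label{main.relative}
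Let $(T,X,\mu)$ be ergodic and let $S$ be standard. For every measurable
$E\subset X$ and every $0<a<\mu(E)$ there is $A\subset E$ with $\mu(A)=a$ such
that $S$ is a factor of $T_A$, and $T_A$ has countable Lebesgue spectrum on the
orthogonal complement of this factor. In particular
$U_{T_A}\simeq U_S\oplus\cL$.
\end{Main}

That standard factors can be created by inducing is classical \cite{Ka,ORW}.
What is new is the control of the rest of the spectrum. The theorem of
\cite{AFT} is the case where $S$ is the time-one map of a horocycle flow. Other
choices of $S$ give an induced map with any prescribed countably infinite group
of eigenvalues and with continuous part $\cL$, or one whose singular part is
exactly that of a given rank one map. The next statement says that nothing else
is possible.

\begin{Main}\label{main.class}
For a unitary operator $V$ the following are equivalent.
\begin{itemize}
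\item[(i)] Every ergodic system induces $V$.
\item[(ii)] Some standard system and some ergodic system of positive entropy
both induce $V$.
\item[(iii)] $V\simeq U_S\oplus\cL$ for some standard system $S$.
\end{itemize}
When they hold, the sets $A$ with $U_{T_A}\simeq V$ are dense in the measure
algebra of every ergodic system $T$.
\end{Main}

The construction also applies in continuous time. A flow is called standard if
it is a special flow over a standard system.

\begin{Main}\label{main.flow}
Every aperiodic ergodic flow has a measurable time change that admits a
prescribed standard flow as a factor, with countable Lebesgue spectrum on the
orthogonal complement. In particular it has a time change with countable
Lebesgue spectrum.
\end{Main}

Positive entropy forces the summand $\cL$ in Theorem \ref{main.class}, so one
might expect the Lebesgue part to be avoidable in zero entropy. It is not.

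\begin{Main}\label{main.zero}
For every Borel set $K\subset\T$ of positive Lebesgue measure there is an
ergodic system $T$ of zero entropy such that $\sigma_{T_A}(K)>0$ for all $A$ of
positive measure. Consequently, the maximal spectral types that can be induced
from every ergodic system of zero entropy are exactly the types
$\sigma_S+\Leb$ with $S$ standard.
\end{Main}

In zero entropy this leaves only the multiplicity of the Lebesgue part
undecided. Simple Lebesgue spectrum was recently shown to exist \cite{OA}. We
do not know whether every ergodic system of zero entropy induces it.

The plan of our construction is de la Rue's \cite{R1}, also used in \cite{AFT}.
One smooths the spectral measures by a random change of time, as in Meilijson's
skew products \cite{Me}, and then imitates the randomness by inducing, so
accurately that the next smoothing absorbs the error. We carry this out
relative to an odometer that is built at the same time. We keep track of the
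$\ell^2$ norm of the conditional correlations. It does not grow under random
deletions, and it stays finite when one induces on a subset of the odometer.
The latter fact gives all standard factors at once. Infinite multiplicity then
needs no separate construction.

\section{Definitions and preliminaries}

\subsection{Conditional correlations}

Let $\pi:(T,X,\mu)\to(S,Y,\nu)$ be a factor map, where $Y$ may be finite. We
regard functions on $Y$ as functions on $X$ and put
$H_\pi=L^2(X)\ominus L^2(Y)$. For a real $f\in L^2(X)$ let
$$
c_f(n)=\E(f\cdot f\circ T^n\mid\pi),\qquad
\Gamma(f)=\sum_{n\in\Z}\|c_f(n)\|_{L^2(\nu)}^2\in[0,\infty].
$$

\begin{definition}
We call $\pi$ a \emph{Lebesgue extension} if $H_\pi\neq\{0\}$ and the real
functions $f\in H_\pi$ with $\Gamma(f)<\infty$ span a dense subspace of
$H_\pi$.
\end{definition}

\begin{lemma}\label{lem.induce}
Let $T$ be ergodic and let $\pi$ be a Lebesgue extension. If $\nu(B)>0$ and
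$A=\pi^{-1}B$, then $\pi_{|A}:T_A\to S_B$ is a Lebesgue extension.
\end{lemma}

\begin{proof}
The new orthogonal complement is $1_AH_\pi$. If it were zero, then
$1_{T^nA}H_\pi$ would be zero for all $n$, and so would $H_\pi$. Let $n_k(y)$,
$k\in\Z$, be the successive return times of $y\in B$ to $B$. The $k$-th
conditional correlation of $f_{|A}$ takes the value $c_f(n_k(y))(y)$ at $y$.
Hence $\Gamma(f_{|A})\le\Gamma(f)/\nu(B)$.
\end{proof}

\subsection{Criterion for countable Lebesgue spectrum above a factor}

The next lemma is a routine application of the Murray--von Neumann theory, for
which we refer to \cite[Chapter V]{Tak}.

\begin{lemma}\label{lem.criterion}
Let $T$ be ergodic, $Y$ non-atomic, and $\pi$ a Lebesgue extension. There is a
closed subspace $W$, stable under multiplication by $L^\infty(Y)$, such that
$$H_\pi=\bigoplus_{n\in\Z}U_T^nW.$$
Moreover $\dim W=\infty$, so the restriction of $U_T$ to $H_\pi$ is isomorphic
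to $\cL$.
\end{lemma}

\begin{proof}
Let $\cA$ be the $*$-algebra of finite sums $x=\sum a_nu^n$, where
$a_n\in L^\infty(Y)$ and $u$ is a unitary with $uau^{-1}=a\circ S$. It acts on
$H_\pi$, with $u$ acting as $U_T$. It is strongly dense in the crossed product
$\cM=L^\infty(Y)\rtimes\Z$. As $S$ is ergodic and aperiodic, $\cM$ is a
II$_1$ factor. Its trace is $\tau(x)=\int a_0\,d\nu$, and the norm of $x$ in
$L^2(\cM)$ is $(\sum\|a_n\|_2^2)^{1/2}$.

Let $f\in H_\pi$ be real with $\Gamma(f)<\infty$. For $x\in\cA$,
$$
|\langle xf,f\rangle|=\Big|\sum_n\int a_n\,c_f(n)\,d\nu\Big|
\le\Gamma(f)^{1/2}\|x\|_{L^2(\cM)}.
$$
So $x\mapsto\langle xf,f\rangle$ extends to a normal functional on $\cM$, which
is positive by density. Every positive normal functional has the form
$\langle x\zeta,\zeta\rangle$ with $\zeta\in L^2(\cM)$. Thus the $\cA$-module
$\overline{\cA f}$ is unitarily isomorphic to a closed submodule of $L^2(\cM)$.

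Take a total sequence $f_1,f_2,\dots$ of such functions. Let $H_i$ be the
closure of $\cA f_1+\dots+\cA f_i$, with $H_0=\{0\}$. The orthogonal projection
from $\overline{\cA f_i}$ to $H_i\ominus H_{i-1}$ is a module map with dense
range. By polar decomposition, $H_i\ominus H_{i-1}$ is also isomorphic to a
closed submodule of $L^2(\cM)$, that is, to $L^2(\cM)e_i$ for a projection
$e_i\in\cM$. Choose $B_i\subset Y$ with $\nu(B_i)=\tau(e_i)$. In a II$_1$
factor, projections of equal trace are equivalent. Therefore
$$
H_i\ominus H_{i-1}\simeq L^2(\cM)1_{B_i}=\bigoplus_{n\in\Z}u^nL^2(B_i).
$$
We let $W$ be the sum of the subspaces that correspond to the $L^2(B_i)$.

Finally take $0\ne w\in W$ and split $\{\E(|w|^2\mid\pi)>0\}$ into infinitely
many sets $D_j\subset Y$ of positive measure. The vectors $1_{D_j}w\in W$ are
nonzero and orthogonal.
\end{proof}

\subsection{Standard systems}

We use the equivalence theorem of \cite{ORW} in the following form: \emph{if
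$R$ and $S$ are standard, there are sets $C$ and $D$ of the same positive
measure such that $R_C$ and $S_D$ are isomorphic.} It has a well known
consequence, whose proof we recall.

\begin{lemma}\label{lem.standard}
If $(R,Y,\nu)$ and $S$ are standard and $0<a<1$, there is $B\subset Y$ with
$\nu(B)=a$ such that $R_B$ is isomorphic to $S$.
\end{lemma}

\begin{proof}
Apply the equivalence theorem to $R_{B_0}$ and $S$, where $\nu(B_0)=a$. This
represents $R$ and $S$ as towers over one ergodic system $Q$. By Kac's formula
their respective heights $g$ and $h$ satisfy $\int h=a\int g$. The function
$v=\sup_{n\ge0}\sum_{i=1}^n(h-g)\circ Q^{-i}$ is therefore finite almost
everywhere, and $v\circ Q=\max(0,v+h-g)$. Put
$$h'=h+v-v\circ Q=\min(h+v,g).$$
As $h'$ is cohomologous to $h$, it has the same integral and its tower is
isomorphic to $S$. As $1\le h'\le g$, this tower is induced by $R$ on a set of
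measure $\int h'/\int g=a$.
\end{proof}

\subsection{Clocks and random thinning}\label{sec.thin}

In this subsection $T$ need not be ergodic. A \emph{$q$-clock} for $T$ is a
measurable map $\ell:X\to\Z/q\Z=\{0,\dots,q-1\}$ with $\ell\circ T=\ell+1$. It
is a factor map, so $c_f$ and $\Gamma(f)$ are defined relative to it. We say
that $f$ has \emph{finite range} if $c_f(n)=0$ for all but finitely many $n$.

Put $B=\{\ell=0\}$ and $Q=T_B=T^q_{|B}$. A real function $f$ on $X$ is
described by its components $F_a=(f\circ T^a)_{|B}$, $0\le a<q$. Let
$r_{ab}(k)=\langle F_a\circ Q^k,F_b\rangle$, the inner product being that of
$L^2(\mu_B)$. If $b+n=kq+a$, then $r_{ab}(k)$ is the value of $c_f(n)$ on
$\{\ell=b\}$. Since $r_{ab}(-k)=r_{ba}(k)$, we have
\begin{equation}\label{eq.gamma}
\Gamma(f)=\frac1q\sum_{a,b}\Big(r_{ab}(0)^2+2\sum_{k\ge1}r_{ab}(k)^2\Big).
\end{equation}

The clock cuts each orbit into blocks of length $q$. We are going to delete the
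blocks independently with probability $\delta\in(0,1)$ and to pair up the
remaining ones. Let $\Sigma$ be the set of $\xi\in\{0,1,2\}^\Z$ that have
infinitely many nonzero terms in both directions, and whose nonzero terms are
alternately $1$ and $2$. Let $\PP_\delta$ be the law on $\Sigma$ for which the
events $\{\xi_n=0\}$ are independent of probability $\delta$ and, given the
zeros, the two alternations are equally likely. It is invariant under the shift
$\sh$. On $(X\times\Sigma,\mu\otimes\PP_\delta)$ define
$$
\widehat T(x,\xi)=
\begin{cases}
(Tx,\xi)&\text{if }\ell(x)\ne q-1,\\
(Tx,\sh\,\xi)&\text{if }\ell(x)=q-1.
\end{cases}
$$
The \emph{thinned system} $T^\delta$ is the map induced by $\widehat T$ on
$X^\delta=\{\xi_0\ne0\}$. It has the $q$-clock $\ell$ and the $2q$-clock
$$\ell^\delta(x,\xi)=\ell(x)+q(\xi_0-1).$$

When $\xi_0\neq0$, let $\dots<t_{-1}<t_0=0<t_1<\cdots$ be the positions of the
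nonzero terms of $\xi$. The gaps between them are independent geometric
variables. So, for $x$ distributed according to $\mu_B$, the points
$x_k=Q^{t_k}x$, $k\in\Z$, form a stationary Markov chain with transition
operator
$$PG=(1-\delta)\sum_{i\ge1}\delta^{i-1}\,G\circ Q^i .$$
For a bounded real $f$ and $m\ge1$ we define a bounded function $f^{\delta,m}$
on $X^\delta$ by
\begin{equation}\label{eq.def}
f^{\delta,m}(T^ax,\xi)=F_a(x)-(P^mF_a)(Q^{t_{-m}}x),
\qquad x\in B,\quad 0\le a<q.
\end{equation}
This function and its translates under $T^\delta$ do not change when the labels
$1$ and $2$ are exchanged. Hence its conditional correlations, and the number
$\Gamma(f^{\delta,m})$, are the same for $\ell^\delta$ as for $\ell$.

\begin{definition}
A bounded real function $f$ is \emph{$(\delta,C)$-good} for $(T,\ell)$ if there
is $m\geq 1$ such that $\|f^{\delta,m}-f\|_2<\delta$ and
$\Gamma(f^{\delta,m})<C$.
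\end{definition}

\begin{lemma}\label{lem.good}
Let $f$ be bounded and real, and let $0<\delta<1$.
\begin{itemize}
\item[(a)] For every $m$, the function $f^{\delta,m}$ has finite range.
\item[(b)] If $T$ is ergodic and $\E(f\mid\ell)=0$, then $f$ is
$(\delta,C)$-good for some $C$.
\item[(c)] If $f$ has finite range and $\Gamma(f)<C$, then $f$ is
$(\delta,C)$-good.
\item[(d)] Let $f_s$, $s\geq1$, be bounded real functions, each on a system
with a $q$-clock, such that $c_{f_s}(n)\to c_f(n)$ in $\R^{q}$ for every $n$.
If $f$ is $(\delta,C)$-good, then so is $f_s$ for all large $s$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $r'_{ab}(k)$ be the numbers $r_{ab}(k)$ attached to $f^{\delta,m}$ and to
the clock $\ell$. Then $r'_{ab}(k)=\E(G_{a,k}G_{b,0})$, where
$$G_{a,k}=F_a(x_k)-(P^mF_a)(x_{k-m}).$$
By the Markov property, $G_{a,k}$ is orthogonal to all functions of
$(x_i)_{i\le k-m}$. Thus $r'_{ab}(k)=0$ for $k\ge m$, which proves (a). For
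$0\le k<m$ the same orthogonality gives
\begin{equation}\label{eq.corr}
r'_{ab}(k)=\E\big(G_{a,k}F_b(x_0)\big)
=\langle P^kF_a,F_b\rangle-\langle P^mF_a,P^{m-k}F_b\rangle .
\end{equation}
We also have
\begin{equation}\label{eq.dist}
\|f^{\delta,m}-f\|_2^2=\frac1q\sum_a\|P^mF_a\|_2^2 .
\end{equation}
The operator $P$ is obtained by applying $z\mapsto(1-\delta)z/(1-\delta z)$ to
the Koopman operator of $Q$. This function has modulus less than $1$ on the
unit circle, except at $z=1$. So \eqref{eq.dist} tends to $0$ as $m\to\infty$
whenever the $F_a$ are orthogonal to the $Q$-invariant functions. Together with
(a), this proves (b).

In case (c), the spectral measure of $F_a$ under $Q$ has a density $\varphi_a$
which is a trigonometric polynomial. So \eqref{eq.dist} again tends to $0$. For
real $G,G'\in L^2(\mu_B)$, Jensen's inequality and the fact that the $t_k$ are
distinct give
\begin{equation}\label{eq.jensen}
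\sum_{k\ge1}\langle P^kG,G'\rangle^2
\le\E\sum_{k\ge1}\langle G\circ Q^{t_k},G'\rangle^2
\le\sum_{n\ge1}\langle G\circ Q^n,G'\rangle^2 .
\end{equation}
Hence the first terms on the right of \eqref{eq.corr}, inserted alone in
\eqref{eq.gamma}, give at most $\Gamma(f)$. The Gram matrix of the vectors
$F_b\circ Q^n$ has norm at most $\|\varphi_b\|_\infty$, so \eqref{eq.jensen}
also yields
$$
\sum_{k=0}^{m-1}\langle P^{m-k}F_b,P^mF_a\rangle^2
\le\sum_{n\ge1}\langle F_b\circ Q^n,P^mF_a\rangle^2
\le\|\varphi_b\|_\infty\|P^mF_a\|_2^2\longrightarrow0 .
$$
By the triangle inequality in $\ell^2$,
$\limsup_m\Gamma(f^{\delta,m})\le\Gamma(f)$. This proves (c).

For (d), fix an $m$ that works for $f$. Each number
$\langle P^iF_a,P^jF_b\rangle$ is the average of $r_{ab}$ for a probability on
$\Z$ that depends only on $i,j,\delta$. Moreover
$r_{ab}(n)^2\le r_{aa}(0)r_{bb}(0)$. By dominated convergence, the finitely
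many quantities \eqref{eq.corr} and \eqref{eq.dist} for $f_s$ converge to those
for $f$.
\end{proof}

\section{Inducing a Lebesgue extension of the odometer}

We first treat the case where the factor is the dyadic odometer $R$, that is,
the translation by $1$ on $\varprojlim\Z/2^j\Z$. The general case is deduced
from it in Section \ref{sec.proofs}.

\begin{theorem}\label{thm.odometer}
For every ergodic system $(T,X,\mu)$ and every $\eps>0$ there are a set $A$
with $\mu(A)\ge1-\eps$ and a Lebesgue extension $\pi:T_A\to R$.
\end{theorem}

\subsection{The inductive step}

Each step doubles the clock and passes from one thinning parameter to the next.
The constants $C_i$ do not change.

\begin{proposition}\label{prop.step}
Let $(T,X,\mu)$ be ergodic with a $q$-clock $\ell$. Let $(f_i)$ be a finite
family, with $f_i$ being $(\delta,C_i)$-good. Given $\delta'\in(0,1)$ and
$N\ge1$, there are a set $A$ with $\mu(A)>1-2\delta$, a $2q$-clock $\ell'$ for
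$T_A$ with $\ell'\equiv\ell\pmod q$, and functions $f'_i$ on $A$ such that, for
$(T_A,\ell')$ and every $i$,
$$
f_i'\text{ is }(\delta',C_i)\text{-good},\qquad
\|f'_i-f_i\|_{L^2(\mu_A)}<\delta,\qquad
\sum_{|n|\le N}\|c_{f'_i}(n)\|_2^2<C_i .
$$
\end{proposition}

\subsection{Proof of Theorem \ref{thm.odometer}}

We grant the proposition for now. Assume $\eps<1/2$ and put
$\delta_j=2^{-j-2}\eps$ for $j\ge0$. Let $(h_j)_{j\ge0}$ be a sequence of
bounded real functions that is dense in $L^2(X,\mu;\R)$, with $|h_0|=1$ and
$\int h_0\,d\mu=0$.

\medskip
\noindent{\bf The construction.}
We build sets $A_j$, $2^j$-clocks $\ell_j$ for $T_{A_j}$, functions
$f^{(j)}_0,\dots,f^{(j)}_j$ on $A_j$ and constants $C_j$ with the following
properties.
\begin{itemize}
\item[$(1_j)$] $f_j^{(j)}=h_j-\E_{\mu_{A_j}}(h_j\mid\ell_j)$, and $f_i^{(j)}$
is $(\delta_j,C_i)$-good for $(T_{A_j},\ell_j)$ when $i\le j$.
\item[$(2_j)$] If $j\ge1$, then $A_j\subset A_{j-1}$,
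$\mu(A_{j-1}\setminus A_j)<2\delta_{j-1}$ and
$\ell_j\equiv\ell_{j-1}\pmod{2^{j-1}}$.
\item[$(3_j)$] If $i<j$, then
$\|f_i^{(j)}-f_i^{(j-1)}\|_{L^2(\mu_{A_j})}<\delta_{j-1}$ and
$\sum_{|n|\le j}\|c_{f_i^{(j)}}(n)\|_2^2<C_i$.
\end{itemize}
Start with $A_0=X$, $\ell_0=0$ and $f_0^{(0)}=h_0$, and take $C_0$ from Lemma
\ref{lem.good}(b). Given stage $j$, apply Proposition \ref{prop.step} to
$T_{A_j}$ with $\delta=\delta_j$, $\delta'=\delta_{j+1}$ and $N=j+1$. Then
define $f_{j+1}^{(j+1)}$ by the formula in $(1_{j+1})$, and take $C_{j+1}$ from
Lemma \ref{lem.good}(b).

\medskip
\noindent{\bf Passing to the limit.}
The set $A=\bigcap A_j$ has measure at least $1-\eps$. Extend all induced maps
to $X$ by the identity, and all the functions $f_i^{(j)}$ by zero. For each $n$
and almost every $x$ we have $T_{A_j}^nx=T_A^nx$ for all large $j$, because a
finite piece of orbit eventually meets $A_j$ and $A$ in the same points. With
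$(2_j)$, this shows that the $\ell_j$ restrict to compatible clocks for $T_A$.
Together they define a factor map $\pi:T_A\to R$.

For $i\le j\le j'$ the conditions $(3)$ give
$$
\|f_i^{(j')}-1_{A_{j'}}f_i^{(j)}\|_{L^2(\mu)}
\le\sum_{s\ge j}\delta_s=2\delta_j .
$$
Also $1_{A_{j'}}f_i^{(j)}\to1_Af_i^{(j)}$ as $j'\to\infty$. So
$(f_i^{(j)})_j$ is a Cauchy sequence in $L^2(\mu)$. Its limit $f_i$ vanishes
outside $A$ and satisfies
\begin{equation}\label{eq.limit}
\|f_i-1_Af_i^{(i)}\|_{L^2(\mu)}\le2\delta_i .
\end{equation}
For each $n$, the products $f_i^{(j)}\cdot f_i^{(j)}\circ T_{A_j}^n$ converge
in $L^1(\mu)$ to $f_i\cdot f_i\circ T_A^n$.

Fix $r$ and $N$. For $j\geq r$, conditioning on $\ell_r$ instead of $\ell_j$
can only decrease the sum in $(3_j)$. Letting $j\to\infty$ we obtain
$$
\sum_{|n|\le N}
\big\|\E_{\mu_A}(f_i\cdot f_i\circ T_A^n\mid\ell_r)\big\|_2^2\le C_i .
$$
Now let $r\to\infty$, using martingale convergence and Fatou's lemma, and then
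let $N\to\infty$. We get $\Gamma(f_i)\le C_i$ relative to $\pi$.

In particular $\sum_n\langle f_i\circ T_A^n,f_i\rangle^2<\infty$, so the
spectral measure of $f_i$ is absolutely continuous. Since $R$ has discrete
spectrum, $f_i\in H_\pi$. On $A$, the functions $f_i^{(i)}$ and $h_i$ have the
same projection onto $H_\pi$. By \eqref{eq.limit}, the distance from $f_i$ to
this projection tends to $0$. Every tail of $(h_i)$ is dense, so the $f_i$ are
dense among the real functions of $H_\pi$. Finally \eqref{eq.limit} gives
$\|f_0\|_{L^2(\mu)}\ge\sqrt{1-\eps}-\eps/2>0$, so $H_\pi\ne\{0\}$.
\hfill$\Box$

\subsection{Proof of Proposition \ref{prop.step}}

We keep the notation of Section \ref{sec.thin}.

\medskip
\noindent{\bf Step 1. The thinned system.}
Choose $m_i$ such that $g_i=f_i^{\delta,m_i}$ satisfies
$\|g_i-f_i\|_2<\delta$ and $\Gamma(g_i)<C_i$. By Lemma \ref{lem.good}(a),
$g_i$ has finite range. By Lemma \ref{lem.good}(c), it is
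$(\delta',C_i)$-good for $(T^\delta,\ell^\delta)$. So the three conclusions of
the proposition hold for the functions $g_i$ in the thinned system.

\medskip
\noindent{\bf Step 2. Copying the thinning into $X$.}
Let $(\mathcal P_s)$ be an increasing sequence of finite partitions that
generates the $\sigma$-algebra of $B$. Take a Rokhlin tower for $Q$ of height
$s$ and of $\mu_B$-measure at least $1-1/s$. Partition its base according to
the law of $(\xi_0,\dots,\xi_{s-1})$ under $\PP_\delta$, independently of the
trace of $\bigvee_{0\le i<s}Q^{-i}\mathcal P_s$ on the base. Label the levels
above each piece by the corresponding word, and give the label $0$ to the points
outside the tower. In each word, replace the first nonzero label by $0$ if it
is a $2$, and the last nonzero label by $0$ if it is a $1$. These corrections
affect a set of measure at most $2/s$. After them, the nonzero labels alternate
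along every orbit. For large $s$, reading the labels along orbits thus defines
a map $\Xi_s:B\to\Sigma$ with $\Xi_s\circ Q=\sh\circ\Xi_s$.

Let $D\subset\Sigma$ be a cylinder, and consider the labels before the
corrections. On each level of the tower, apart from a number of levels bounded
in terms of $D$, the event that the sequence of labels satisfies the conditions
defining $D$ has conditional probability $\PP_\delta(D)$ and is conditionally
independent of $\mathcal P_s$. It follows that
\begin{equation}\label{eq.copy}
\int\psi\cdot 1_D\circ\Xi_s\,d\mu_B\longrightarrow
\PP_\delta(D)\int\psi\,d\mu_B\qquad(s\to\infty),
\end{equation}
first for $\psi$ measurable with respect to some $\mathcal P_{s_0}$, and then
for all $\psi\in L^1(\mu_B)$.

Define $\iota_s:X\to X\times\Sigma$ by $\iota_s(T^ax)=(T^ax,\Xi_s(x))$ for
$x\in B$ and $0\le a<q$. Then $\iota_s\circ T=\widehat T\circ\iota_s$. Put
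$$
A_s=\iota_s^{-1}(X^\delta),\qquad \ell'_s=\ell^\delta\circ\iota_s,\qquad
f'_{i,s}=g_i\circ\iota_s .
$$
The last formula makes sense because \eqref{eq.def} defines $g_i$ for every
$\xi$ with $\xi_0\neq0$. We have $\iota_s\circ T_{A_s}=T^\delta\circ\iota_s$ on
$A_s$. So $\ell'_s$ is a $2q$-clock for $T_{A_s}$, congruent to $\ell$ modulo
$q$.

Suppose that $\Psi$ is a bounded function on $X\times\Sigma$, and that there
are countably many disjoint cylinders of total $\PP_\delta$-measure $1$ over
each of which $\Psi$ depends on $x$ only. Applying \eqref{eq.copy} to finitely
many of these cylinders, of total measure close to $1$, we find
$$
\int\Psi\circ\iota_s\,d\mu\longrightarrow\int\Psi\,d(\mu\otimes\PP_\delta).
$$
This applies to $1_{X^\delta}$, to $1_{X^\delta}(g_i-f_i)^2$ and to
$1_{\{\ell^\delta=b\}}\,g_i\cdot g_i\circ(T^\delta)^n$, since each of them
depends on $\xi$ only through $\xi_0$ and finitely many of the $t_k$. Therefore
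$$
\mu(A_s)\to1-\delta,\qquad
\|f'_{i,s}-f_i\|_{L^2(\mu_{A_s})}\to\|g_i-f_i\|_2,\qquad
c_{f'_{i,s}}(n)\to c_{g_i}(n)
$$
for all $i$ and $n$. By Step 1 and Lemma \ref{lem.good}(d), every large $s$
gives what is required. \hfill$\Box$

\section{Proofs of Theorems \ref{main.relative}, \ref{main.class} and
\ref{main.flow}}\label{sec.proofs}

\subsection{Proof of Theorem \ref{main.relative}}

Theorem \ref{thm.odometer}, applied to $T_E$, gives $A'\subset E$ with
$\mu(A')>a$ and a Lebesgue extension $\pi:T_{A'}\to R$. By Lemma
\ref{lem.standard} there is a subset $B$ of the odometer, of measure
$a/\mu(A')$, such that $R_B$ is isomorphic to $S$. The set $A=\pi^{-1}B$ has
measure $a$. By Lemma \ref{lem.induce}, $T_A\to S$ is a Lebesgue extension.
Lemma \ref{lem.criterion} finishes the proof. \hfill$\Box$

\subsection{Proof of Theorem \ref{main.class}}

Theorem \ref{main.relative} shows that (iii) implies (i) and the density
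statement. Clearly (i) implies (ii). Assume (ii). Induced maps of a standard
system are standard, so $V\simeq U_S$ with $S$ standard. By Abramov's formula,
$V$ is also the Koopman operator of an ergodic system of positive entropy. Such
a system has a Bernoulli factor by Sinai's theorem, so $V$ contains $\cL$.
Since $\cL\simeq\cL\oplus\cL$, we get $V\simeq V\oplus\cL\simeq U_S\oplus\cL$.
\hfill$\Box$

\subsection{Proof of Theorem \ref{main.flow}}

Write the standard flow as a special flow over a standard system $S$, with roof
$\rho$. By Ambrose's theorem the given flow is a special flow over an ergodic
system, hence also over any induced map of that system. By the proof of Theorem
\ref{main.relative}, we may thus assume that its base $(T,X,\mu)$ admits a
Lebesgue extension $\pi:T\to S$. Replacing the roof by $\rho\circ\pi$ is a time
change, and the new flow has the standard flow as a factor.

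Let $W$ be given by Lemma \ref{lem.criterion}, and let $(\rho_n)_{n\in\Z}$ be
the cocycle of Birkhoff sums of $\rho\circ\pi$. For
$\Phi\in L^2(\R;W)\subset L^2(X\times\R)$ put
$$
J\Phi(x,s)=\sum_{n\in\Z}\Phi\big(T^nx,s-\rho_n(x)\big),
\qquad 0\le s<\rho(\pi x).
$$
The space $L^2(\R;W)$ is stable under multiplication by bounded functions of
$(\pi x,t)$. So it is the orthogonal sum of its subspaces supported in the
strips $\{\rho_{-n}(x)\le t<\rho_{-n+1}(x)\}$. The map
$(x,s)\mapsto(T^nx,s-\rho_n(x))$ is a measure preserving bijection from the
region under the roof onto the $n$-th strip. Hence $J$ sends the $n$-th
subspace isometrically onto the closed span of the square integrable functions
of the form $w(T^nx)\chi(\pi x,s)$ with $w\in W$.

By Lemma \ref{lem.criterion}, these spans are pairwise orthogonal and their sum
is the orthogonal complement of the factor. Thus $J$ is unitary onto this
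complement. It conjugates the translations in $t$ to the flow, and
$\dim W=\infty$. This proves the first assertion. For the second, take a
horocycle flow, which is standard \cite{Ra} and has countable Lebesgue spectrum
(see \cite{KL}). \hfill$\Box$

\section{Proof of Theorem \ref{main.zero}}

After shrinking $K$, we may assume that it is compact and does not contain $0$.
Put $c=\Leb(K)/2$. We will build subshifts of zero entropy in which every dense
enough subsequence of every sequence has spectral mass on $K$. Two operations
are alternated: improving a polynomial approximation of $1_K$, and lowering the
entropy by keeping a small random family of words.

\subsection{Robust families of words}

The alphabet is $\mathcal E_k=\{\pm k^{-1/2}\}^k$, a set of unit vectors in
$\C^k$. A word $y$ of length $|y|$ is viewed as an element of
$\ell^2=\ell^2(\Z,\C^k)$ supported on $\{1,\dots,|y|\}$. A \emph{filter} is a
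trigonometric polynomial
$p(\theta)=\sum_{|s|\le d}\hat p(s)e^{2\pi is\theta}$ with $|p|\le1$. It acts
on $\ell^2$ as a contraction by $(p\star y)_t=\sum_s\hat p(s)y_{t+s}$. For a
word $w$ and $v\in\ell^2$ let
$$
D_p(w,v)=\min_y\big(\|p\star y-v\|^2-c|y|\big),
$$
where $y$ runs over the words obtained from $w$ by deleting any set of letters.
Note that $D_p(w,v)\ge-|w|$.

This quantity is almost superadditive. Let $w=w^1\cdots w^r$ with $|w^i|=n$.
Let $y=y^1\cdots y^r$ attain the minimum, with $y^i$ extracted from $w^i$, and
put $\mathbf l=(|y^1|,\dots,|y^r|)$. Restrict $v$ to the interval occupied by
$y^i$, with $d$ points removed at each end. Translate the result along with
$y^i$ to the origin, and call it $v^i_{\mathbf l}$. On the shortened interval,
$p\star y$ agrees with the translate of $p\star y^i$. Outside it, the latter
has at most $4d$ nonzero terms. With $E_p=4d(\sum_s|\hat p(s)|)^2$ we obtain
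\begin{equation}\label{eq.super}
D_p(w,v)\ge\sum_{i=1}^rD_p(w^i,v^i_{\mathbf l})-rE_p
\quad\text{for some }\mathbf l\in\{0,\dots,n\}^r .
\end{equation}
For given $p$, the vectors $v^i_{\mathbf l}$ depend only on $v$ and
$\mathbf l$. They vanish if $v=0$.

\begin{definition}
Let $\cW$ be a finite family of words of equal length, with repetitions
allowed, and let $b,\kappa>0$. We call $\cW$ \emph{$(p,b,\kappa)$-robust} if
the following holds for all large $r$. If $w$ is the concatenation of $r$
independent uniformly chosen members of $\cW$, and $N=|w|$, then
$$\PP\big(D_p(w,v)\le-bN\big)\le e^{-\kappa N}
\quad\text{for every }v\in\ell^2 .$$
\end{definition}

\begin{lemma}\label{lem.start}
If $k\ge1024/b^2$ and $p$ is a filter with $\|p\|_2^2\ge c$, then the family
$\mathcal E_k$ of one-letter words is $(p,b,1)$-robust.
\end{lemma}

\begin{proof}
We use Talagrand's inequality \cite[Theorem 6.6]{Tal}: a convex
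$\lambda$-Lipschitz function $\Phi$ of independent signs, with median $M$,
satisfies $\PP(|\Phi-M|\ge t)\le4e^{-t^2/(16\lambda^2)}$.

Fix $v$ and the set of retained positions, of size $l\le N$. Then
$\Phi=\|p\star y-v\|$ is such a function with $\lambda=k^{-1/2}$, and
$\E\Phi^2=l\|p\|_2^2+\|v\|^2\ge cl$. The inequality gives $\E(\Phi-M)^2\le64$,
so $M\ge\sqrt{cl}-8$. If $\Phi^2\le cl-bN$, then
$\sqrt{cl}-\Phi\ge b\sqrt N/2$, and hence $M-\Phi\ge b\sqrt N/4$ when $N$ is
large in terms of $b$. This has probability at most $4e^{-4N}$. Summing over
the $2^N$ sets of positions gives the result.
\end{proof}

\subsection{Changing the filter and lowering the entropy}

It is essential that the number $\eta$ below depends neither on the length of
the words nor on the degrees of the filters.

\begin{lemma}\label{lem.filter}
Given $k$, $\kappa>0$ and $\gamma\in(0,1)$, there is
$\eta=\eta(k,\kappa,\gamma)>0$ with the following property. If $\cW$ is
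$(p,b,\kappa)$-robust and $p'$ is a filter with $\|p'-p\|_2<\eta$, then $\cW$
is $(p',b+\gamma,\kappa/2)$-robust.
\end{lemma}

\begin{proof}
Put $\beta=\gamma/6$. Consider the operator $y\mapsto(p'-p)\star y$ on the
vectors supported in $\{1,\dots,N\}$. Its norm is at most $2$, and the square
of its Hilbert--Schmidt norm is at most $kN\eta^2$. So at most
$kN\eta^2/\beta^2$ of its singular values exceed $\beta$. The image of the ball
of radius $\sqrt N$ is therefore covered by at most
$(1+4/\beta)^{2kN\eta^2/\beta^2}$ balls of radius $2\beta\sqrt N$. Choose
$\eta$ so that this number is at most $e^{\kappa N/2}$.

Suppose that $y$ is extracted from $w$ and that
$\|p'\star y-v\|^2\le c|y|-(b+\gamma)N$. In particular
$\|p'\star y-v\|\le\sqrt N$. Let $u$ be the center of a ball that contains
$(p'-p)\star y$. Then
$$
\|p\star y-(v-u)\|^2\le\|p'\star y-v\|^2+(4\beta+4\beta^2)N\le c|y|-bN .
$$
Thus $D_p(w,v-u)\le-bN$. A union bound over the centers concludes the proof.
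\end{proof}

The next proof begins with the usual random coding argument from the theory of
list decoding.

\begin{lemma}\label{lem.entropy}
Let $\cW$ be $(p,b,\kappa)$-robust and let $\gamma\in(0,1)$. There are $n$ and
a family $\cW'$ of at most $e^{\kappa n}$ words of length $n$, each a
concatenation of members of $\cW$, such that
\begin{itemize}
\item[(a)] $D_p(w,0)\ge-(b+\gamma)|w|$ for every concatenation $w$ of members
of $\cW'$;
\item[(b)] $\cW'$ is $(p,b+3\gamma,\gamma\kappa/8)$-robust.
\end{itemize}
\end{lemma}

\begin{proof}
Let $n$ be a large multiple of the length of the words of $\cW$, with $n\ge2d$
and $E_p\le\gamma n$. All the vectors $p\star y$ with $|y|\le n$ lie in the
ball of radius $\sqrt n$ of $\ell^2(\{1-d,\dots,n+d\},\C^k)$. This ball has a
$(\gamma\sqrt n/3)$-net $\mathcal N$ with at most $e^{Cn}$ points, where $C$
depends only on $k$ and $\gamma$. Given $v\in\ell^2$, project it onto the ball,
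which does not increase its distance to any $p\star y$, and let $u(v)$ be a
point of $\mathcal N$ nearest to the projection. For $|w|=n$, the same
computation as in Lemma \ref{lem.filter} shows that
\begin{equation}\label{eq.net}
D_p(w,v)\le-(b+\gamma)n\quad\Longrightarrow\quad D_p(w,u(v))\le-bn .
\end{equation}

Draw $J=\lceil e^{\kappa n/2}\rceil$ independent random concatenations of
length $n$ of members of $\cW$. Fix an integer $L>2C/\kappa$. The probability
that, for some $u\in\mathcal N$, at least $L$ of the draws satisfy
$D_p(w,u)\le-bn$ is at most $e^{Cn}(Je^{-\kappa n})^L$. The probability that
some draw satisfies $D_p(w,0)\le-bn$ is at most $Je^{-\kappa n}$. Both bounds
tend to $0$ as $n\to\infty$. Let $\cW'$ be an outcome for which neither event
occurs. Then (a) follows from \eqref{eq.super}. By \eqref{eq.net}, a uniformly
chosen $w\in\cW'$ satisfies, for large $n$,
\begin{equation}\label{eq.list}
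\PP\big(D_p(w,v)\le-(b+\gamma)n\big)\le L/J\le e^{-\kappa n/4}
\quad\text{for every }v\in\ell^2.
\end{equation}

Now let $w=w^1\cdots w^r$ be a random concatenation of members of $\cW'$, and
let $N=rn$. If $D_p(w,v)\le-(b+3\gamma)N$, then by \eqref{eq.super} there is
$\mathbf l$ with $\sum_iD_p(w^i,v^i_{\mathbf l})\le-(b+2\gamma)N$. Every term
is at least $-n$, so at least $\gamma r$ terms are at most $-(b+\gamma)n$. For
fixed $\mathbf l$ the terms are independent. Summing over $\mathbf l$ and over
the sets of indices, and using \eqref{eq.list}, we bound the probability by
$$(n+1)^r\,2^r\,e^{-\gamma\kappa N/4}.$$
For large $n$ this is at most $e^{-\gamma\kappa N/8}$, for every $r$.
\end{proof}

\subsection{Construction of the system}

Fix $b\in(0,1)$ and $k\ge1024/b^2$. Put $b_1=b$, $\kappa_1=1$ and, for
$j\ge1$,
$$
\gamma_j=2^{-j}b,\qquad b_{j+1}=b_j+4\gamma_j,\qquad
\kappa_{j+1}=\gamma_j\kappa_j/16,\qquad
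\eta_j=\eta(k,\gamma_j\kappa_j/8,\gamma_j).
$$
Then $b_j\le5b$ and $\kappa_j\to0$. Since $K$ is compact, $1_K$ is the limit at
every point of continuous functions with values in $[0,1]$, hence also of
filters. Passing to a subsequence, we get filters $p_j$ with
$$
p_j\to1_K\ \text{everywhere},\qquad\|p_1\|_2^2\ge c,\qquad
\|p_{j+1}-p_j\|_2<\eta_j .
$$
By Lemma \ref{lem.start}, $\cW_1=\mathcal E_k$ is
$(p_1,b_1,\kappa_1)$-robust. If $\cW_j$ is $(p_j,b_j,\kappa_j)$-robust, Lemma
\ref{lem.entropy} with $\gamma=\gamma_j$ gives a family $\cW_{j+1}$ of words of
some length $n_{j+1}$. By Lemma \ref{lem.filter}, this family is
$(p_{j+1},b_{j+1},\kappa_{j+1})$-robust.

Let $X_b\subset\mathcal E_k^\Z$ be the set of sequences that are, for every
$j$, a shifted concatenation of members of $\cW_j$. It is a decreasing
intersection of nonempty subshifts. Its topological entropy is at most
$\kappa_j$ for all $j$, hence zero. A word of length $N$ that occurs in $X_b$
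is contained in a concatenation of members of $\cW_{j+1}$ of length at most
$N+2n_{j+1}$. By Lemma \ref{lem.entropy}(a), every $y$ extracted from it
satisfies
\begin{equation}\label{eq.final}
\|p_j\star y\|^2\ge c|y|-5b\,(N+2n_{j+1})\qquad\text{for all }j\geq1 .
\end{equation}

Let $T$ be the shift on $X=\prod_{s\ge2}X_{1/s}$, and let $\mu$ be any ergodic
invariant measure. The entropy is zero. Given $A$ with $\mu(A)>0$, choose
$b=1/s$ with $5b<c\mu(A)$. Let $\phi:X\to\C^k$ be the zero coordinate of the
component in $X_b$, and let $\sigma$ be the sum of the spectral measures, under
$T_A$, of the $k$ coordinates of $\phi_{|A}$. For almost every $x\in A$, the
word $y=(\phi(T_A^tx))_{1\le t\le l}$ is extracted from a word of $X_b$ of
length $l/\mu(A)+o(l)$. By the ergodic theorem,
$l^{-1}\|p_j\star y\|^2\to\int|p_j|^2d\sigma$ as $l\to\infty$. So
\eqref{eq.final} and dominated convergence give
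$$
\sigma(K)=\lim_j\int|p_j|^2d\sigma\ge c-\frac{5b}{\mu(A)}>0 .
$$
Since $0\notin K$, it follows that $\sigma_{T_A}(K)>0$. In particular $A$ is
not an atom, so $\mu$ is non-atomic. This proves the first assertion of Theorem
\ref{main.zero}.

Finally, suppose that a type $\sigma$ can be induced from every ergodic system
of zero entropy. Inducing it from the odometer shows that $\sigma$ is
equivalent to $\sigma_S$ for a standard $S$. By the first assertion, $\sigma$
charges every set of positive Lebesgue measure. Thus $\sigma$ is equivalent to
$\sigma_S+\Leb$. The converse is contained in Theorem \ref{main.relative}.
\hfill$\Box$

\end{document}
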